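\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Parabolic orbits by shooting]{Parabolic orbits near a central configuration:\\ a shooting approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Boscaggin, Dambrosio, Feltrin and Terracini on the equation
\[
\ddot x=\nabla U(x)+\nabla W(t,x),
\]
with $U$ homogeneous and $W$ of lower order at infinity: each distant point of a narrow cone around a suitable central configuration is the starting point of a parabolic solution asymptotic to that configuration. The argument is finite-dimensional. We surround the homothetic motion by a tube of radius proportional to $\sqrt t$, check one inequality on its boundary, and select the initial velocity by Brouwer's theorem. A variant of the argument shows that the spectral hypothesis on the central configuration can be dropped.
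\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{sec-1}

The subject of this note is the second-order system
\begin{equation}\label{eq-main}
\ddot x=\nabla U(x)+\nabla W(t,x),\qquad x\in\R^d,\quad d\ge2,
\end{equation}
in the following setting:
\begin{itemize}
\item norms, gradients and Hessians refer to the scalar product $\langle x,y\rangle=\sum_j\mu_jx_jy_j$, for given masses $\mu_1,\dots,\mu_d>0$, and $\nabla$ acts on $x$ only;
\item $U$ is a positive function on an open cone $\Sigma\subseteq\R^d\setminus\{0\}$, and $U(\lambda x)=\lambda^{-\alpha}U(x)$ for $\lambda>0$, with $0<\alpha<2$;
\item $\nabla W$ decays at infinity faster than $\nabla U$, in a sense specified below.
\end{itemize}
For $\alpha=1$ this covers the $N$-body problem, where $W=0$. It also covers the $N$-centre and restricted problems, where $W$ accounts for the displacement of the primaries from the origin.

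Following Chazy \cite{Ch}, a solution on $[0,+\infty[$ is called \emph{parabolic} if $|x(t)|\to+\infty$ and $\dot x(t)\to0$ as $t\to+\infty$. Such solutions have been constructed in several ways. Invariant manifolds at infinity were used by McGehee \cite{Mc} and, for the planar three-body problem, by Moeckel, Montgomery and S\'anchez Morgado \cite{MMS}. By minimizing the action, Maderna and Venturelli \cite{MV} joined any configuration of $N$ bodies to any minimal central configuration at infinity. For later global results, based on a renormalized action, see \cite{PT,BPT,CY}. Boscaggin, Dambrosio, Feltrin and Terracini \cite{BDFT} treated the general equation \eqref{eq-main}, for initial positions in a cone near infinity and without assuming minimality. It is their theorem that we prove again here.

To state it, let $\mathcal U$ be the restriction of $U$ to $\{x\in\Sigma:|x|=1\}$. A \emph{central configuration} is a critical point $\xi^+$ of $\mathcal U$. The spectral condition of Barutello and Secchi \cite{BS} is
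\begin{equation}\label{BS}\tag{BS}
\nu_1>-\frac{(2-\alpha)^2}{8}\,U(\xi^+),
\end{equation}
where $\nu_1$ is the least eigenvalue of the Hessian $\nabla^2\mathcal U(\xi^+)$. For $R>0$ and $0<\eta<1$ we write
\[
\mathcal T(\xi^+,R,\eta)=\bigl\{x\in\R^d:\ |x|>R,\ \langle x,\xi^+\rangle>\eta|x|\bigr\},
\]
and we set
\[
p=\frac{2}{\alpha+2}\in\Bigl]\frac12,1\Bigr[,\qquad
\omega=\Bigl(\frac{(\alpha+2)^2}{2}\,U(\xi^+)\Bigr)^{\frac1{\alpha+2}}.
\]

\begin{theorem}\label{th-main}
Let $U\in\mathcal C^2(\Sigma)$ be as above and let $\xi^+$ be a central configuration satisfying \eqref{BS}. Assume that $\nabla W$ and $\nabla^2W$ exist and are continuous on $[0,+\infty[\,\times\mathcal T(\xi^+,R,\eta)$, and that
\begin{equation}\label{hp-W}
|\nabla W(t,x)|=\mathcal O\bigl(|x|^{-\beta-1}\bigr)\quad\text{as $|x|\to+\infty$, uniformly in $t$,}
\end{equation}
where $4\beta-3\alpha\ge2$. Then there are $R'\ge R$ and $\eta'\in[\eta,1[$, with $\mathcal T(\xi^+,R',\eta')\subseteq\Sigma$, such that each $x_0\in\mathcal T(\xi^+,R',\eta')$ is the initial position $x(0)$ of a parabolic solution of \eqref{eq-main} satisfying
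\[
\frac{x(t)}{|x(t)|}\to\xi^+\quad\text{and}\quad|x(t)|\sim\omega t^{p}\qquad\text{as }t\to+\infty.
\]
\end{theorem}

This contains \cite[Theorem~1.1]{BDFT}. That theorem has the same conclusion, and assumes in addition that $U\in\mathcal C^3$, $W\in\mathcal C^2$, $|W|+|x|^2|\nabla^2W|=\mathcal O(|x|^{-\beta})$ and $4\beta-3\alpha>2$.

The proof in \cite{BDFT} is the only one we know in this generality. It introduces a Hilbert space of functions on the half-line and shows that a renormalized action is of class $\mathcal C^2$ there, with derivatives continuous in two parameters. It then inverts the second differential by Hardy's inequality and the Lax--Milgram theorem, and applies the implicit function theorem. Two recent local constructions are close to it, both for minimal central configurations of the $N$-body problem and $W=0$. Yang and Zhang \cite{YZ} obtain existence in a cone, for $\alpha=1$, from McGehee coordinates, a Lyapunov--Perron construction and the inverse function theorem. Wu \cite{Wu}, who prescribes asymptotic modes instead of $x_0$, builds a Green function for the linearized equation and solves a fixed point problem.

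All three arguments invert a linearized operator on the half-line and then control a nonlinear remainder. Ours has neither step. As in \cite{BDFT}, we write
\[
x(t)=\omega(t+\lambda)^p\,\xi^++u(t),
\]
with $\lambda$ large, and look for $u$ of size at most $\sqrt t$. We impose this bound pointwise, as $|u|\le b(t)$ with $b$ a multiple of $\sqrt{t+\lambda}$. On the boundary of this tube, the outward acceleration of $u$ exceeds $\ddot b$. This is inequality \eqref{key} below, and by an elementary shooting argument it is enough to make some solution stay in the tube forever. The two numerical hypotheses match the two constants in the identity
\[
(\sqrt t\,)''=-\tfrac14\,t^{-3/2}.
\]
Indeed, \eqref{BS} says that $\nabla^2U(\omega\xi^+)>-\frac14$, while $4\beta-3\alpha\ge2$ makes $\nabla W$ of order $t^{-3/2}$ in the tube. The only tools are Brouwer's fixed point theorem and the Cauchy--Lipschitz theorem.

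The shooting lemma is classical in substance. For tubes of constant radius it goes back to Hartman \cite{Ha}, and tubes of variable radius are the solution-tubes of Frigon \cite{Fr}. The truncation in its proof is the usual one from the method of lower and upper solutions. It is also well known that $\sqrt t$ is the positive solution behind Hardy's inequality. Our contribution is the observation that this barrier alone yields Theorem~\ref{th-main}. We do not discuss the local minimality of the solutions, noted in \cite{BDFT} as a by-product, or the uniqueness questions studied in \cite{YZ}.

\medskip

The note is organized as follows. Section~\ref{sec-2} translates \eqref{BS} into a bound for $\nabla^2U$, Section~\ref{sec-3} proves the shooting lemma, and Section~\ref{sec-4} proves Theorem~\ref{th-main}. Section~\ref{sec-5} is not needed for that proof. There we extend the result to every central configuration and every $\beta>\alpha$, and mention two applications.

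\section{Preliminaries on central configurations}\label{sec-2}

From now on $a=\omega\xi^+$. Since $\nabla U$ is homogeneous of degree $-\alpha-1$ and $p(\alpha+1)=2-p$, we have
\begin{equation}\label{hom}
\nabla U(s^py)=s^{p-2}\,\nabla U(y),\qquad s>0,\quad y\in\Sigma.
\end{equation}
The next computation is standard and is also made in \cite{BDFT}.

\begin{lemma}\label{lem-cc}
The curve $s\mapsto s^pa$ solves $\ddot x=\nabla U(x)$. If \eqref{BS} holds, all the eigenvalues of $\nabla^2U(a)$ are greater than $-\frac14$.
\end{lemma}

\begin{proof}
The vector $\nabla U(\xi^+)$ is parallel to $\xi^+$, so Euler's identity gives $\nabla U(\xi^+)=-\alpha U(\xi^+)\xi^+$. Hence $\nabla U(a)=-\alpha U(\xi^+)\omega^{-\alpha-2}a=p(p-1)a$, and the first claim follows from \eqref{hom}.

Let $H=\nabla^2U(\xi^+)=\omega^{\alpha+2}\nabla^2U(a)$. Euler's identity for $\nabla U$ gives $H\xi^+=\alpha(\alpha+1)U(\xi^+)\xi^+$, so $\xi^+$ is an eigenvector with positive eigenvalue. As $H$ is self-adjoint, it remains to consider unit vectors $e\perp\xi^+$. Differentiating $U(\xi^+\cos\theta+e\sin\theta)$ twice at $\theta=0$, we find $\langle He,e\rangle+\alpha U(\xi^+)\ge\nu_1$. Therefore
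\[
\langle He,e\rangle>-\Bigl(\frac{(2-\alpha)^2}{8}+\alpha\Bigr)U(\xi^+)=-\frac{(\alpha+2)^2}{8}\,U(\xi^+)=-\frac{\omega^{\alpha+2}}4.\qedhere
\]
\end{proof}

\section{A shooting lemma}\label{sec-3}

We use Brouwer's theorem in its basic form: a continuous map of a closed ball of $\R^d$ into itself has a fixed point.

\begin{lemma}\label{lem-shoot}
Let $b\in\mathcal C^2([0,+\infty[)$ be positive. Let $f(t,u)\in\R^d$ be continuous on the tube $\{t\ge0,\ |u|\le b(t)\}$, and Lipschitz in $u$ uniformly for bounded $t$. Suppose that
\begin{equation}\label{barrier}
\langle f(t,b(t)e),e\rangle>\ddot b(t)\qquad\text{for all $t\ge0$ and $|e|=1$.}
\end{equation}
If $|u_0|\le b(0)$, then $\ddot u=f(t,u)$ has a solution with $u(0)=u_0$ and $|u(t)|\le b(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $P_tu=b(t)u/\max\{b(t),|u|\}$ be the projection onto the ball of radius $b(t)$, which is $1$-Lipschitz in $u$. On each strip $[0,n]\times\R^d$ the function $f(t,P_tu)$ is continuous, bounded, and Lipschitz in $u$. So, for every $v\in\R^d$, the problem
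\[
\ddot u=f(t,P_tu),\qquad u(0)=u_0,\qquad\dot u(0)=v
\]
has a unique solution $u_v$ on $[0,+\infty[$, and $u_v(t)$ is continuous in $v$. Integrating twice, we get constants $M_n$, independent of $v$, such that
\begin{equation}\label{free}
|u_v(n)-nv|\le M_n,\qquad n=1,2,\dots
\end{equation}
Thus $v\mapsto v-u_v(n)/n$ maps the ball $|v|\le M_n/n$ into itself. It has a fixed point $v_n$, that is, $u_{v_n}(n)=0$.

We claim that $u=u_{v_n}$ satisfies $|u|\le b$ on $[0,n]$. This holds at both endpoints, so otherwise $|u|-b$ has a positive interior maximum. At that point, with $e=u/|u|$,
\[
\ddot b\ \ge\ \frac{\mathrm d^2}{\mathrm dt^2}|u|=\langle\ddot u,e\rangle+\frac{|\dot u|^2-\langle\dot u,e\rangle^2}{|u|}\ \ge\ \langle\ddot u,e\rangle=\langle f(t,be),e\rangle,
\]
which contradicts \eqref{barrier}.

In particular $|u_{v_n}(1)|\le b(1)$, so $|v_n|\le b(1)+M_1$ by \eqref{free}. Let $v$ be a limit point of $(v_n)$. By continuity, $|u_v(t)|\le b(t)$ for every $t\ge0$. Hence $P_tu_v(t)=u_v(t)$, and $u_v$ is the required solution.
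\end{proof}

\section{Proof of Theorem~\ref{th-main}}\label{sec-4}

\subsection{Choice of the constants}\label{sec-4.1}

By Lemma~\ref{lem-cc} and continuity, we can fix $\kappa>0$ and $0<\delta<\omega$ such that the ball $B=\{|y-a|\le\delta\}$ lies in $\Sigma\cap\{\langle y,\xi^+\rangle>\eta|y|\}$ and $\nabla^2U\ge(\kappa-\frac14)\,\mathrm{Id}$ on $B$. Integration along a radius gives
\begin{equation}\label{est-U}
\langle\nabla U(a+re)-\nabla U(a),e\rangle\ge\bigl(\kappa-\tfrac14\bigr)r,\qquad0\le r\le\delta,\quad|e|=1.
\end{equation}
The condition $4\beta-3\alpha\ge2$ means that $p(\beta+1)\ge\frac32$. Since $|y|\ge\omega-\delta>0$ on $B$, by \eqref{hp-W} there are $C>0$ and $\lambda_0\ge1$ such that, for all $s\ge\lambda_0$, $y\in B$ and $t\ge0$,
\begin{equation}\label{est-W}
s^py\in\mathcal T(\xi^+,R,\eta)\qquad\text{and}\qquad|\nabla W(t,s^py)|\le Cs^{-3/2}.
\end{equation}
As $p>\frac12$, we may enlarge $\lambda_0$ so that $\kappa\delta\lambda_0^{p-1/2}>C$. We set
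\begin{equation}\label{cone}
R'=\omega\lambda_0^p>R,\qquad\eta'=\max\Bigl\{\eta,\ 1-\frac{\delta^2}{2\omega^2}\Bigr\}.
\end{equation}

Given $x_0\in\mathcal T(\xi^+,R',\eta')$, define $\lambda>\lambda_0$ by $|x_0|=\omega\lambda^p$. Then
\[
|\lambda^{-p}x_0-a|^2=2\omega^2\Bigl(1-\frac{\langle x_0,\xi^+\rangle}{|x_0|}\Bigr)<\delta^2.
\]
So $x_0\in\lambda^pB\subseteq\Sigma$, and $u_0=x_0-\lambda^pa$ satisfies $|u_0|\le\delta\lambda^p$.

\subsection{The barrier argument}\label{sec-4.2}

Write $s=t+\lambda$ and $x=s^pa+u$. By Lemma~\ref{lem-cc}, equation \eqref{eq-main} becomes $\ddot u=f(t,u)$, with
\begin{equation}\label{def-f}
f(t,u)=\nabla U(s^pa+u)-\nabla U(s^pa)+\nabla W(t,s^pa+u).
\end{equation}
We take
\[
b(t)=\delta\lambda^{p-1/2}\sqrt s,\qquad\text{so that}\qquad b(0)=\delta\lambda^p,\qquad b\le\delta s^p,\qquad\ddot b=-\frac{b}{4s^2}.
\]
If $|u|\le b(t)$, then $s^pa+u\in s^pB$. Hence $f$ and $\partial_uf$ are defined and continuous on the tube, which gives the regularity required in Lemma~\ref{lem-shoot}. For $|e|=1$, we use \eqref{hom}, \eqref{est-U} with $r=bs^{-p}$, and \eqref{est-W} to obtain
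\begin{equation}\label{key}
\langle f(t,be),e\rangle\ \ge\ \Bigl(\kappa-\frac14\Bigr)\frac{b}{s^2}-\frac{C}{s^{3/2}}
\ =\ \ddot b+\frac{\kappa\delta\lambda^{p-1/2}-C}{s^{3/2}}\ >\ \ddot b.
\end{equation}
Lemma~\ref{lem-shoot} now provides a solution $x$ of \eqref{eq-main} with $x(0)=x_0$ and
\[
|x(t)-(t+\lambda)^pa|\le\delta\lambda^{p-1/2}\sqrt{t+\lambda}\qquad\text{for all }t\ge0.
\]

\subsection{Conclusion of the proof}\label{sec-4.3}

Since $p>\frac12$, we have $t^{-p}x(t)\to\omega\xi^+$. Thus $|x(t)|\sim\omega t^p$ and $x(t)/|x(t)|\to\xi^+$. Moreover, $\ddot x(t)=\mathcal O(t^{p-2})$ by \eqref{eq-main}, \eqref{hom} and \eqref{est-W}. Taylor's formula on $[t,2t]$ then gives
\[
t\,|\dot x(t)|\le|x(2t)-x(t)|+\frac{t^2}{2}\max_{[t,2t]}|\ddot x|=\mathcal O(t^p).
\]
As $p<1$, it follows that $\dot x(t)\to0$. Theorem~\ref{th-main} is proved.\qed

\section{An extension and some applications}\label{sec-5}

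\subsection{Arbitrary central configurations}\label{sec-5.1}

When \eqref{BS} fails, the barrier inequality is lost in some directions. In those directions, however, every solution of the linearized equation grows more slowly than $t^p$, a fact familiar from the study of the rest points at infinity (cf.~\cite{MMS}). It is therefore enough to shoot in the remaining ones. Mixed boundary and initial conditions of this kind also appear in \cite{Ha}.

\begin{theorem}\label{th-ext}
Theorem~\ref{th-main} remains true without \eqref{BS}, and with $4\beta-3\alpha\ge2$ weakened to $\beta>\alpha$.
\end{theorem}

\begin{proof}
Let $A=\nabla^2U(a)$. Since $\beta>\alpha$, we have $2-p(\beta+1)<p$. Choose $q$ with $\max\{\frac12,\,2-p(\beta+1)\}<q<p$ such that $q(q-1)$ is not an eigenvalue of $A$. Split $\R^d=E_+\oplus E_-$ according to the eigenvalues of $A$ above and below $q(q-1)$, and denote the orthogonal components by subscripts. Note that $\xi^+\in E_+$. Fix $\kappa>0$ with $A\ge(q(q-1)+\kappa)\,\mathrm{Id}$ on $E_+$.

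For an eigenvalue $\mu<q(q-1)$, both roots of $\theta(\theta-1)=\mu$ have real part less than $q$. The solutions of the Euler equation $s^2w''=Aw$ in $E_-$ are combinations of the powers $s^\theta$, and of $\sqrt s\log s$ for a double root. So there are $q'<q$ and $M\ge1$ such that all of them satisfy
\begin{equation}\label{euler}
|w(s)|\le M(s/r)^{q'}\bigl(|w(r)|+r|w'(r)|\bigr),\qquad s\ge r>0
\end{equation}
(by scaling, it suffices to consider $r=1$). Fix $0<\varepsilon<\kappa$ with $2M\varepsilon\le q-q'$.

Choose $0<\delta<\omega/2$ so that the ball $|y-a|\le2\delta$ lies in $\Sigma\cap\{\langle y,\xi^+\rangle>\eta|y|\}$, and so that $|\nabla U(y)-\nabla U(a)-A(y-a)|\le\frac\varepsilon4|y-a|$ on it. With $s=t+\lambda$ and $f$ as in \eqref{def-f}, put
\[
b(t)=\delta\lambda^{p-q}s^q\le\delta s^p,\qquad g(t,u)=s^2f(t,u)-Au.
\]
By \eqref{hom} and \eqref{hp-W}, there are $C$ and $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and $|u|\le2b(t)$, the point $s^pa+u$ lies in $\mathcal T(\xi^+,R,\eta)$ and
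\[
|g(t,u)|\le\tfrac\varepsilon4|u|+Cs^q\le\varepsilon b(t).
\]
Define $R'$ and $\eta'$ by \eqref{cone}, with $\delta/(2M)$ in place of $\delta$. For $x_0\in\mathcal T(\xi^+,R',\eta')$, define $\lambda$ and $u_0$ as in Section~\ref{sec-4.1}. Then $x_0\in\Sigma$ and $|u_0|\le b(0)/(2M)$.

With $P_t$ as in Section~\ref{sec-3} and $v\in E_+$, consider the problem
\[
s^2\ddot u=AP_tu_++Au_-+g(t,P_tu_++P_tu_-),\qquad u(0)=u_0,\qquad\dot u(0)=v.
\]
The right-hand side is globally Lipschitz in $u$ for bounded $t$, so the solution is global and continuous in $v$. Since $\dot u_-(0)=0$, variation of constants and \eqref{euler} give, for every $v$,
\[
|u_-(t)|\le M\Bigl(\frac s\lambda\Bigr)^{q'}|u_0|+M\varepsilon\,b(t)\int_\lambda^s\Bigl(\frac rs\Bigr)^{q-q'}\frac{\mathrm dr}{r}\le b(t).
\]
On bounded time intervals $\ddot u_+$ is bounded independently of $v$, so $u_+$ satisfies \eqref{free}. Moreover, wherever $|u_+|>b$ we have, with $e=u_+/|u_+|$,
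\[
\langle\ddot u_+,e\rangle\ge\bigl(q(q-1)+\kappa-\varepsilon\bigr)\frac b{s^2}>\ddot b.
\]
These two facts, together with continuity in $v$ and $|u_+(0)|\le b(0)$, are all that the proof of Lemma~\ref{lem-shoot} uses. That proof, carried out in $E_+$, gives a $v$ for which $|u_+|\le b$ on $[0,+\infty[$. Both projections then act as the identity, so $\ddot u=f(t,u)$ and $|u|\le2b$. Hence $x=s^pa+u$ solves \eqref{eq-main}, with $x(0)=x_0$, $x(t)=t^pa+\mathcal O(t^q)$ and $\ddot x(t)=\mathcal O(t^{p-2})$. We conclude as in Section~\ref{sec-4.3}.
\end{proof}

\subsection{The $N$-body problem and the restricted problem}\label{sec-5.2}

We return to two of the examples in \cite{BDFT}. For the $N$-body problem $W=0$, so Theorem~\ref{th-ext} applies to every central configuration, whatever the masses.

For a massless particle attracted by masses $m_1,\dots,m_N$ that move along bounded continuous paths $c_i(t)$, take $\mu_j=1$ and
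\[
U(x)=\frac{m}{|x|},\qquad W(t,x)=\sum_{i=1}^Nm_i\Bigl(\frac1{|x-c_i(t)|}-\frac1{|x|}\Bigr),\qquad m=\sum_{i=1}^Nm_i.
\]
Here $\mathcal U$ is constant, so every unit vector is a central configuration satisfying \eqref{BS}. The mean value theorem gives $|\nabla W|=\mathcal O(|x|^{-3})$ uniformly in $t$. Thus Theorem~\ref{th-main} applies in every direction, with $\alpha=1$, $\beta=2$ and $\omega=(9m/2)^{1/3}$.

\end{document}
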